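\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Avoiding three collinear points]{Avoiding three collinear points\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $T$ is a set of three collinear points, let $N(T)$ be the least number of colors with which every space $\R^d$ can be colored so that no congruent copy of $T$ is monochromatic.

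Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus showed that $N(T)\leq 4$ when the points are equally spaced. Straus proved in 1975 that $N(T)\leq 16$ for every $T$, and Graham asked whether $16$ can be replaced by a smaller number.

We show that it can be replaced by $12$ and that it cannot be replaced by $4$. In fact $N(T)\geq 5$ for all collinear triples outside four explicit similarity classes. In particular, a triple with commensurable gaps can be avoided with four colors if and only if its gaps are equal. The lower bound applies to arbitrary colorings, with no measurability assumption.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Straus's theorem and the number of colors}

A \emph{collinear triple} is a set $T$ of three distinct points on a line. Its \emph{gaps} are the distances from the middle point to the other two, and its \emph{ratio} $\rho(T)\geq 1$ is the longer gap divided by the shorter one. A coloring of $\R^d$ \emph{avoids} $T$ if no color class contains a congruent copy of $T$.

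\begin{definition}
Let $N(T)$ be the least $r$ such that, for every $d$, some $r$-coloring of $\R^d$ avoids $T$.
\end{definition}

By scaling, $N(T)$ depends only on $\rho(T)$.

\subsection{Straus's theorem}

Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{EGMRSS} proved that a finite set lying on no sphere can be avoided in all dimensions with a bounded number of colors. Collinear triples are the smallest such sets. The same paper shows that $N(T)\geq 3$ for every $T$, and that $N(T)\leq 4$ when $\rho(T)=1$. Straus then found a bound which is uniform in the ratio.

\begin{theorem}[\cite{Straus}]\label{th:Straus}
Every collinear triple $T$ satisfies $N(T)\leq 16$.
\end{theorem}

Graham \cite[\S11.1]{Graham} records as an open problem whether the number $16$ can be lowered. The example of equal gaps makes it natural to ask whether four colors always suffice.

\subsection{Main theorems}

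Our first result answers Graham's question.

\begin{theorem}\label{th:Upper}
Every collinear triple $T$ satisfies $N(T)\leq 12$.
\end{theorem}

Theorem \ref{th:Upper} has a short proof, given in \S\ref{sec:Upper}. The rest of the article is devoted to showing that four colors almost never suffice.

\begin{definition}\label{def:Exceptional}
A number $\rho\geq 1$ is \emph{exceptional} if it satisfies one of the equations
\[
\rho=1,\qquad \rho^3=\rho+1,\qquad \rho^2=\rho+1,\qquad \rho^3=(\rho+1)^2.
\]
\end{definition}

There are four exceptional numbers: $1$, and three irrationals, approximately $1.325$, $1.618$, and $2.148$.

\begin{theorem}\label{th:Lower}
Let $T$ be a collinear triple whose ratio is not exceptional. Then there is a $d$ such that every $4$-coloring of $\R^d$ has a monochromatic congruent copy of $T$. That is, $N(T)\geq 5$.
\end{theorem}

In \S\ref{sec:Reduction} we deduce Theorem \ref{th:Lower} from two lemmas, which are proved in the later sections.

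\subsection{Commensurable gaps}

For rational ratios, Theorem \ref{th:Lower} decides exactly when four colors are enough.

\begin{corollary}\label{cor:Rational}
Let $\rho(T)=p/q$, where $p$ and $q$ are coprime positive integers. Then $N(T)\leq \min\{12,2(p+q)\}$. Moreover, $N(T)\leq 4$ if and only if $p=q=1$.
\end{corollary}

\begin{proof}
The bound $2(p+q)$ comes from the classical coloring by spherical shells \cite{EGMRSS,Rado}. Take $T=\{0,q,p+q\}$. If $z_1,z_2,z_3$ is a copy of $T$, in this order, then
\[
p(|z_1|^2-|z_2|^2)+q(|z_3|^2-|z_2|^2)=pq(p+q).
\]
Cut $\R/\Z$ into $2(p+q)$ equal half-open arcs, and color $z$ by the arc containing $|z|^2/(2pq(p+q))$. For a monochromatic copy, the identity would put $1/2$ at distance less than $1/2$ from an integer. So this coloring avoids $T$. The other assertions follow from Theorems \ref{th:Upper} and \ref{th:Lower}, as $1$ is the only rational exceptional number.
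\end{proof}

\begin{example}
Four colors avoid $\{0,1,2\}$ in every dimension, whereas $N(\{0,1,3\})$ is $5$ or $6$.
\end{example}

\begin{remark}
Our results place the best constant in Theorem \ref{th:Straus} between $5$ and $12$. We do not determine its exact value, and we do not decide whether four colors suffice for the three irrational exceptional ratios. The proof of Theorem \ref{th:Lower} gives no explicit bound on $d$.
\end{remark}

\begin{question}
Is $N(T)=12$ when $\rho(T)$ is transcendental?
\end{question}

\subsection{Notation}\label{sec:Notation}

From now on $T=\{t_1,t_2,t_3\}$, where $0<\lambda\leq 1/2$ and
\[
(t_1,t_2,t_3):=(0,\lambda,1),\qquad (c_1,c_2,c_3):=(1-\lambda,-1,\lambda),\qquad \kappa:=\lambda(1-\lambda).
\]
Thus $\rho(T)=(1-\lambda)/\lambda$. The copies of $T$ in $\R^d$ are the triples $(p+t_iv)_{i=1}^3$ with $p,v\in\R^d$ and $|v|=1$. Since $\sum c_i=\sum c_it_i=0$ and $\sum c_it_i^2=\kappa$, we have
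\begin{equation}\label{eq:Stewart}
\sum_{i=1}^3 c_i|p+t_iv|^2=\kappa|v|^2\qquad\text{for all }p,v\in\R^d.
\end{equation}
We write $K$ for the countable field $\mathbb Q(\lambda)\subseteq \R$, with the discrete topology.

\section{Proof of the upper bound}\label{sec:Upper}

Straus's coloring comes from a division of a two-dimensional torus into sixteen squares. Treating the three coefficients $c_i$ symmetrically leads to a division into twelve hexagons.

\begin{proof}[Proof of Theorem \ref{th:Upper}]
Let $H:=\{w\in\R^3:w_1+w_2+w_3=0\}$. The set
\[
V:=\{w\in H:|w_j|\leq 1/6\text{ for }j=1,2,3\}
\]
is a regular hexagon, and it tiles $H$ by the lattice $M$ generated by $\frac16(2,-1,-1)$ and $\frac16(-1,2,-1)$. This lattice contains $\frac12(1,-1,0)$ and $\frac12(0,1,-1)$, so it contains $M_0:=H\cap\Z^3$. In the coordinates $(w_1,w_2)$, the covolumes of $M_0$ and $M$ are $1$ and $1/12$. Hence $|M/M_0|=12$.

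The vector $(2,-1,-1)$ is parallel to no side of $V$. So for each $\theta\in H$ there is a unique $m(\theta)\in M$ such that $\theta+\varepsilon(2,-1,-1)$ is interior to $m(\theta)+V$ for all small $\varepsilon>0$. The remainder $w=\theta-m(\theta)$ satisfies
\begin{equation}\label{eq:HalfOpen}
-\tfrac16\leq w_1<\tfrac16,\qquad -\tfrac16<w_2\leq\tfrac16,\qquad -\tfrac16<w_3\leq \tfrac16.
\end{equation}

For $z\in\R^d$ let $\theta(z):=\frac{|z|^2}{2\kappa}(c_1,c_2,c_3)\in H$, and color $z$ by the class of $m(\theta(z))$ in $M/M_0$. Suppose that $z_i=p+t_iv$, $i=1,2,3$, is a monochromatic copy of $T$. Then there is an $m\in M$ such that $\theta(z_i)\in m+w^{(i)}+\Z^3$ for each $i$, where $w^{(i)}$ satisfies \eqref{eq:HalfOpen}. Take the $i$th coordinate of the $i$th relation and sum over $i$. By \eqref{eq:Stewart} and the equation $m_1+m_2+m_3=0$, we get
\[
\tfrac12\equiv w^{(1)}_1+w^{(2)}_2+w^{(3)}_3\pmod 1.
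\]
This is impossible, since \eqref{eq:HalfOpen} puts the sum on the right in the open interval $(-1/2,1/2)$.
\end{proof}

\section{From colorings of space to colorings of a field}\label{sec:Reduction}

A coloring of $\R^d$ which depends only on $|z|^2$ is a coloring of numbers, and \eqref{eq:Stewart} turns copies of $T$ into solutions of a linear equation. From an arbitrary coloring we will extract a large family of colorings of numbers, indexed by a Hales--Jewett cube. We then find three members of the family whose Fourier coefficients are distributed alike.

\subsection{The two main lemmas}

A \emph{combinatorial line} in $\{1,2,3\}^n$ is a triple $(\omega^1,\omega^2,\omega^3)$ for which there is a nonempty set of \emph{active} coordinates, such that $\omega^i$ equals $i$ on the active coordinates and the three words agree elsewhere. The Hales--Jewett theorem \cite{HJ} says that for every finite set $\Theta$ there is an $n$ such that each map $\{1,2,3\}^n\to\Theta$ is constant on some combinatorial line.

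\begin{lemma}\label{lem:Transfer}
Suppose $N(T)\leq r$, and let $n\geq 1$. There are $r$-colorings $\chi_\omega$ of $\R$, indexed by $\omega\in\{1,2,3\}^n$, with the following property. If $(\omega^1,\omega^2,\omega^3)$ is a combinatorial line with $k$ active coordinates, and $x_1,x_2,x_3\in\R$ satisfy
\begin{equation}\label{eq:LineEquation}
c_1x_1+c_2x_2+c_3x_3=\kappa(1-k/n),
\end{equation}
then the colors $\chi_{\omega^1}(x_1)$, $\chi_{\omega^2}(x_2)$, $\chi_{\omega^3}(x_3)$ are not all equal.
\end{lemma}

The proof of Lemma \ref{lem:Transfer} is in \S\ref{sec:ProofTransfer}, after preparation in \S\S\ref{sec:Free}--\ref{sec:Lift}.

\begin{lemma}\label{lem:Types}
Suppose $\rho(T)$ is not exceptional. The colorings $K\to\{1,2,3,4\}$ can be divided into finitely many \emph{types} so that the following holds. If $\chi_1,\chi_2,\chi_3$ have the same type and $a\in K$, then there are $x_1,x_2,x_3\in K$ with
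\[
c_1x_1+c_2x_2+c_3x_3=a\qquad\text{and}\qquad \chi_1(x_1)=\chi_2(x_2)=\chi_3(x_3).
\]
\end{lemma}

The proof of Lemma \ref{lem:Types} is in \S\ref{sec:ProofTypes}, using the formula established in \S\ref{sec:Fourier}.

\begin{proof}[Proof of Theorem \ref{th:Lower}]
Suppose that $N(T)\leq 4$. Let $\Theta$ be the set of types in Lemma \ref{lem:Types}, and let $n$ be given by the Hales--Jewett theorem for $\Theta$. Take the colorings $\chi_\omega$ from Lemma \ref{lem:Transfer}, with $r=4$. The type of $\chi_\omega|_K$ is constant on some combinatorial line, say with $k$ active coordinates. Lemma \ref{lem:Types}, applied with $a=\kappa(1-k/n)\in K$, gives a solution of \eqref{eq:LineEquation} whose three colors agree. This contradicts Lemma \ref{lem:Transfer}.
\end{proof}

\subsection{Relation to earlier work}

For general collinear triples, the best published bounds we know of are $3\leq N(T)\leq 16$, from \cite{EGMRSS} and \cite{Straus}. Recent work on collinear sets mostly concerns arithmetic progressions. Conlon and Wu \cite{ConlonWu} and Leung and Yip \cite{LeungYip}, among others, construct colorings which avoid a short progression in one color and a longer one in another. Currier, Moore, and Yip \cite{CMY} show that two colors cannot avoid an equally spaced triple in the plane. Hoff, Hu, and Liu \cite{HHL} obtain further results for two and three colors in specific dimensions, using pair correlations and linear programming.

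Several ingredients of our proof come from elsewhere.
\begin{enumerate}
\item The use of \eqref{eq:Stewart} and of colorings by residues modulo $1$ goes back to Rado \cite{Rado}, to \cite{EGMRSS}, and to Straus \cite{Straus}.
\item Lemma \ref{lem:Roth} is a version of Furstenberg's formula for three-term progressions in an ergodic system \cite{Furstenberg}. To write it directly in terms of characters of $K$, we use Griesmer's description of the eigenfunctions of an extreme invariant mean \cite{Griesmer}.
\item Closures of semigroups of tuples, and their minimal idempotents, were used in Ramsey theory by Furstenberg and Katznelson \cite{FK}. The idea of combining them with a free group, with long products of very short displacements, and with the Hales--Jewett theorem to obtain copies at an exact scale is, to our knowledge, due to the classification of Euclidean Ramsey sets in \cite{OpenAI}. That work concerns sets which no finite number of colors can avoid. We use none of its results, and prove what we need in \S\ref{sec:Free}.
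\end{enumerate}

\section{Fourier analysis with an extreme mean}\label{sec:Fourier}

\subsection{Characters and means}

Let $\widehat K$ be the group of homomorphisms $\gamma:(K,+)\to\R/\Z$, and put $e_\gamma(x):=\exp(2\pi i\gamma(x))$. The rule $(c\gamma)(x):=\gamma(cx)$ makes $\widehat K$ a vector space over $K$.

An \emph{invariant mean} is a positive, translation invariant linear functional on $\ell^\infty(K)$ sending $1$ to $1$. Invariant means form a nonempty weak$^*$-compact convex set, and we fix an extreme point $\nu$ of this set. We also write $\int f(y)\,d\nu(y)$ for $\nu(f)$.

Let $L^2(\nu)$ be the Hilbert space obtained from the form $\langle f,g\rangle:=\nu(f\bar g)$ by discarding null vectors and completing. The translations $U_xf:=f(\cdot+x)$ act unitarily on it. The functions $e_\gamma$ are orthonormal, so the coefficients $\hat f(\gamma):=\langle f,e_\gamma\rangle$ satisfy Bessel's inequality $\sum_\gamma|\hat f(\gamma)|^2\leq\nu(|f|^2)$.

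\begin{lemma}[{\cite[Lemma 5.4]{Griesmer}}]\label{lem:Eigen}
For each $\gamma\in\widehat K$, the vectors $w\in L^2(\nu)$ satisfying $U_xw=e_\gamma(x)w$ for all $x\in K$ are exactly the scalar multiples of $e_\gamma$.
\end{lemma}

We need two consequences. Let $s\in K\setminus\{0\}$. The weak ergodic theorem \cite[Theorem 3.3]{Griesmer} says that any invariant mean of $y\mapsto\langle U_{sy}w,w'\rangle$ equals $\langle \Pi w,w'\rangle$, where $\Pi$ is the projection onto the invariant vectors. By Lemma \ref{lem:Eigen}, these vectors are the constants. Hence
\begin{equation}\label{eq:Ergodic}
\int\nu(f\cdot U_{sy}g)\,d\nu(y)=\nu(f)\nu(g)\qquad\text{for all }f,g\in\ell^\infty(K).
\end{equation}

Next, fix a F{\o}lner sequence $(\Phi_m)$ in $(K,+)$, and write $\E$ for the average over a finite set. For $f\in\ell^\infty(K)$ we have Wiener's identity
\begin{equation}\label{eq:Wiener}
\lim_{m\to\infty}\E_{h,h'\in\Phi_m}|\langle U_{s(h-h')}f,f\rangle|^2=\sum_{\gamma\in\widehat K}|\hat f(\gamma)|^4.
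\end{equation}
Indeed, if $\mu$ is the spectral measure of $f$ on $\widehat K$, the average on the left is $\iint|\E_{h\in\Phi_m}e_{\gamma-\gamma'}(sh)|^2\,d\mu(\gamma)\,d\mu(\gamma')$. By dominated convergence it tends to $\sum_\gamma\mu(\{\gamma\})^2$, and Lemma \ref{lem:Eigen} gives $\mu(\{\gamma\})=|\hat f(\gamma)|^2$.

\subsection{Counting triples}

For $f_1,f_2,f_3\in\ell^\infty(K)$, define
\[
\Lambda(f_1,f_2,f_3):=\int\nu\bigl(U_{t_1y}f_1\cdot U_{t_2y}f_2\cdot U_{t_3y}f_3\bigr)\,d\nu(y).
\]

\begin{lemma}\label{lem:Roth}
For all $f_1,f_2,f_3\in\ell^\infty(K)$,
\begin{equation}\label{eq:Roth}
\Lambda(f_1,f_2,f_3)=\sum_{\gamma\in\widehat K}\hat f_1(c_1\gamma)\hat f_2(c_2\gamma)\hat f_3(c_3\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. We first show that each side of \eqref{eq:Roth} has absolute value at most
\begin{equation}\label{eq:Control}
\|\hat f_i\|_{\ell^4}\,\|f_j\|_\infty\,\|f_k\|_\infty.
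\end{equation}
For the right side, bound $\hat f_i$ by its supremum, and apply the Cauchy--Schwarz and Bessel inequalities to the other two factors.

For the left side, we may assume $\|f_j\|_\infty,\|f_k\|_\infty\leq 1$. Put $s_i:=t_i-t_k$, $s_j:=t_j-t_k$, and $u_y:=U_{s_iy}f_i\cdot U_{s_jy}f_j$. The numbers $s_i$ and $s_j$ are distinct and nonzero. By invariance of $\nu$,
\[
\Lambda(f_1,f_2,f_3)=\int\bigl\langle\E_{h\in\Phi_m}u_{y+h},\overline{f_k}\bigr\rangle\,d\nu(y).
\]
Cauchy--Schwarz, followed by \eqref{eq:Ergodic} with $s=s_j-s_i$, gives
\begin{align*}
|\Lambda(f_1,f_2,f_3)|^2&\leq\E_{h,h'\in\Phi_m}\int\langle u_{y+h},u_{y+h'}\rangle\,d\nu(y)\\
&=\E_{h,h'\in\Phi_m}\langle U_{s_i(h-h')}f_i,f_i\rangle\langle U_{s_j(h-h')}f_j,f_j\rangle\\
&\leq\bigl(\E_{h,h'\in\Phi_m}|\langle U_{s_i(h-h')}f_i,f_i\rangle|^2\bigr)^{1/2}.
\end{align*}
Letting $m\to\infty$ and using \eqref{eq:Wiener}, we obtain the bound \eqref{eq:Control}.

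Now suppose $f_i=e_{\gamma_i}$ for $i=1,2,3$. The left side of \eqref{eq:Roth} is $1$ if $\sum\gamma_i=\sum t_i\gamma_i=0$, and is $0$ otherwise. These two equations say that $\gamma_i=c_i\gamma$ for all $i$, where $\gamma=-\gamma_2$. So \eqref{eq:Roth} holds for characters, and hence for their finite linear combinations. For any $f\in\ell^\infty(K)$, a suitable partial sum $g$ of its Fourier series makes $\|\hat f-\hat g\|_{\ell^4}$ as small as we like. The bound \eqref{eq:Control} therefore extends the identity to arbitrary bounded functions, one argument at a time.
\end{proof}

\section{A cubic inequality, proof of Lemma \ref{lem:Types}}\label{sec:ProofTypes}

Throughout this section $\rho=\rho(T)$ is not exceptional.

\subsection{The inequality}

The group $L:=\{\log|c|:c\in K^\times\}$ is isomorphic to $K^\times/\{\pm1\}$, and it is free abelian. For transcendental $\lambda$ this follows from unique factorization in $\Z[\lambda]$. For algebraic $\lambda$ it follows from Dirichlet's unit theorem and the factorization of ideals, since $\pm1$ are the only real roots of unity. Consequently, every finite subset of $L$ maps injectively into some finite quotient of $L$.

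Given a homomorphism $\pi$ from $L$ to a finite abelian group $Q$, put $q_i:=\pi(\log|c_i|)$. For $s_1,s_2,s_3:Q\to[0,\infty)$, let
\[
B(s_1,s_2,s_3):=\sum_{x\in Q}s_1(x+q_1)s_2(x+q_2)s_3(x+q_3).
\]
Norms and inner products of functions on $Q$ are taken with respect to counting measure.

\begin{lemma}\label{lem:Cubic}
One can choose $Q$ and $\pi$ so that every nonzero $s:Q\to[0,\infty)$ satisfies
\[
B(s,s,s)<\sqrt{2/27}\,\|s\|_2^3.
\]
\end{lemma}

\begin{proof}
The numbers $|c_i|$ are proportional to $1$, $\rho$, and $1+\rho$, in some order. So the two gaps between their logarithms are $\log\rho$ and $\log((1+\rho)/\rho)$. Call the smaller gap $u$ and the larger one $v$. Definition \ref{def:Exceptional} excludes exactly the cases $u=0$, $v=u$, and $v=2u$. It follows that the nine numbers
\begin{equation}\label{eq:Nine}
u,\ \ v,\ \ u+v,\qquad 2u,\ \ 2v,\ \ 2u+2v,\qquad v-u,\ \ 2u+v,\ \ u+2v
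\end{equation}
are positive and distinct, except that $2u$ may equal $v-u$. Let $D\subseteq L$ be the set of these numbers, and choose $\pi$ to be injective on $D\cup(-D)\cup\{0\}$.

Normalize $\|s\|_2=1$. For $a\in L$, let $R(a):=\sum_{x\in Q}s(x)^2s(x+\pi(a))^2$. Then $R(-a)=R(a)$ and $R(0)>0$. Our choice of $\pi$ gives $R(0)+2\sum_{a\in D}R(a)\leq\|s\|_2^4=1$, so
\begin{equation}\label{eq:Half}
\sum_{a\in D}R(a)<\tfrac12.
\end{equation}

Since $B(s,s,s)$ is symmetric in the $q_i$, we may relabel them for the rest of this proof. Write $q_i=\pi(a_i)$, where the logarithms $a_i$ satisfy $|a_2-a_3|=u$, $|a_1-a_2|=v$, and $|a_1-a_3|=u+v$. For $\{i,j,k\}=\{1,2,3\}$ put
\[
G_i(x):=s(x+q_j-q_i)\,s(x+q_k-q_i).
\]
Then $\langle s,G_i\rangle=B(s,s,s)$ and $\|G_i\|_2^2=R(a_j-a_k)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:Expand}
9B(s,s,s)^2\leq R(u)+R(v)+R(u+v)+2\sum_{i<j}\langle G_i,G_j\rangle.
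\end{equation}
The inner product $\langle G_i,G_j\rangle$ equals
\[
\sum_{x\in Q}s(x+q_j-q_i)\,s(x+q_k-q_i)\,s(x+q_i-q_j)\,s(x+q_k-q_j).
\]
Apply Cauchy--Schwarz in two ways, grouping the first factor with the third, or the first with the fourth. This gives
\begin{align*}
\langle G_i,G_j\rangle&\leq\sqrt{R(a_i-a_j)\,R(2a_i-2a_j)},\\
\langle G_i,G_j\rangle&\leq\sqrt{R(2a_i-a_j-a_k)\,R(2a_j-a_i-a_k)}.
\end{align*}
We average these two bounds with weights $(\frac13,\frac23)$ when $\{i,j\}=\{2,3\}$, and with weights $(\frac23,\frac13)$ otherwise. Using $2\sqrt{XY}\leq X+Y$ or $2\sqrt{XY}\leq\frac12X+2Y$, we find
\begin{align*}
2\langle G_2,G_3\rangle&\leq\tfrac13R(u)+\tfrac13R(2u)+\tfrac23R(v-u)+\tfrac23R(2u+v),\\
2\langle G_1,G_2\rangle&\leq\tfrac13R(v)+\tfrac43R(2v)+\tfrac13R(v-u)+\tfrac13R(u+2v),\\
2\langle G_1,G_3\rangle&\leq\tfrac13R(u+v)+\tfrac43R(2u+2v)+\tfrac13R(2u+v)+\tfrac13R(u+2v).
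\end{align*}
After substitution in \eqref{eq:Expand}, the nine numbers in \eqref{eq:Nine} receive the respective coefficients
\[
\tfrac43,\ \ \tfrac43,\ \ \tfrac43,\qquad\tfrac13,\ \ \tfrac43,\ \ \tfrac43,\qquad 1,\ \ 1,\ \ \tfrac23.
\]
Each element of $D$ thus has total coefficient at most $4/3$, even when $2u=v-u$. By \eqref{eq:Half}, $9B(s,s,s)^2<2/3$, as required.
\end{proof}

\subsection{Types}

Fix $Q$ and $\pi$ as in Lemma \ref{lem:Cubic}. The group $K^\times$ acts freely on $\widehat K\setminus\{0\}$. By choosing a point in each orbit we obtain a map $\sigma:\widehat K\setminus\{0\}\to Q$ satisfying
\[
\sigma(c\gamma)=\sigma(\gamma)+\pi(\log|c|)\qquad\text{for all }c\in K^\times.
\]
For $E\subseteq K$, define $\alpha_E:=\nu(1_E)$ and
\[
s_E(x):=\Bigl(\sum_{\gamma\neq0:\ \sigma(\gamma)=x}|\widehat{1_E}(\gamma)|^2\Bigr)^{1/2},\qquad x\in Q.
\]
Bessel's inequality gives $\|s_E\|_2^2\leq\alpha_E(1-\alpha_E)$. Neither $\alpha_E$ nor $s_E$ changes when $E$ is translated.

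\begin{lemma}\label{lem:Profile}
For all $E_1,E_2,E_3\subseteq K$,
\[
\Lambda(1_{E_1},1_{E_2},1_{E_3})\geq\alpha_{E_1}\alpha_{E_2}\alpha_{E_3}-2^{-1/2}B(s_{E_1},s_{E_2},s_{E_3}).
\]
\end{lemma}

\begin{proof}
The term $\gamma=0$ in \eqref{eq:Roth} is $\alpha_{E_1}\alpha_{E_2}\alpha_{E_3}$. Each fiber $\sigma^{-1}(x)$ is a disjoint union of two-element sets $\{\gamma,-\gamma\}$; let $\Gamma_x$ contain one element of each. Since $1_{E_i}$ is real, $|\widehat{1_{E_i}}|$ is even, and therefore
\[
\sum_{\gamma\in\Gamma_x}|\widehat{1_{E_i}}(c_i\gamma)|^2=\tfrac12s_{E_i}(x+q_i)^2.
\]
The $\ell^1$ norm of a product of three sequences is at most the product of their $\ell^2$ norms. So the terms of \eqref{eq:Roth} with $\sigma(\gamma)=x$ contribute at most $2\cdot2^{-3/2}\prod_is_{E_i}(x+q_i)$ in absolute value. Now sum over $x\in Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Types}]
Let $\Omega$ be the compact set of pairs $(\alpha,s)$ with $1/4\leq\alpha\leq1$, $s:Q\to[0,\infty)$, and $\|s\|_2^2\leq\alpha(1-\alpha)$. On $\Omega$ we have $\|s\|_2^2\leq3\alpha^2$, so Lemma \ref{lem:Cubic} gives $2^{-1/2}B(s,s,s)<\alpha^3$. The continuous function
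\begin{equation}\label{eq:Margin}
\bigl((\alpha_i,s_i)\bigr)_{i=1}^3\longmapsto\alpha_1\alpha_2\alpha_3-2^{-1/2}B(s_1,s_2,s_3)
\end{equation}
is therefore positive on the diagonal of $\Omega^3$. By compactness, we may partition $\Omega$ into finitely many cells so small that \eqref{eq:Margin} is positive whenever its three arguments lie in one cell.

Given a $4$-coloring of $K$, take the first color whose class $E$ has $\alpha_E\geq1/4$. The \emph{type} of the coloring consists of this color and the cell containing $(\alpha_E,s_E)$.

Suppose $\chi_1,\chi_2,\chi_3$ have the same type, with selected classes $E_1,E_2,E_3$, and let $a\in K$. Choose $d_i\in K$ with $\sum c_id_i=a$. By Lemma \ref{lem:Profile}, $\Lambda(1_{E_1-d_1},1_{E_2-d_2},1_{E_3-d_3})>0$. Hence there are $x,y\in K$ such that $x_i:=x+t_iy+d_i$ lies in $E_i$ for each $i$. These points satisfy $\sum c_ix_i=a$, and the colors $\chi_i(x_i)$ agree.
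\end{proof}

\section{Positive triples in a free group}\label{sec:Free}

We turn to Lemma \ref{lem:Transfer}. From here on the ratio of $T$ is arbitrary.

\subsection{Letters and weights}

Let $F$ be the free group on symbols $[x]$, $x\in\R\setminus\{0\}$, and set $[0]:=1$. A \emph{letter} is an element of $F^3$ of the form
\[
\ell(p,v):=\bigl([p+t_1v],[p+t_2v],[p+t_3v]\bigr),\qquad p,v\in\R.
\]
It describes one coordinate of a triple similar to $T$. We identify $z\in F$ with the \emph{diagonal} element $(z,z,z)\in F^3$.

\begin{definition}
The monoid $\cP\subseteq F^3$ of \emph{positive triples} is generated by the letters and the diagonal elements. Let $m_2:F\to\R$ be the homomorphism with $m_2([x])=x^2$. The \emph{weight} of $w\in F^3$ is
\[
\wt(w):=\kappa^{-1}\sum_{i=1}^3c_i\,m_2(w_i).
\]
\end{definition}

Weight is a homomorphism $F^3\to\R$. It vanishes on diagonal elements, and $\wt(\ell(p,v))=v^2$ by \eqref{eq:Stewart}.

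\begin{lemma}\label{lem:GroupColoring}
If $N(T)\leq r$, there is an $r$-coloring $\psi$ of $F$ such that no positive triple of weight $1$ has all three entries of the same color.
\end{lemma}

\begin{proof}
For each $d$, let $\psi_d$ be an $r$-coloring of $\R^d$ avoiding $T$. Write $\mathbf e_1,\mathbf e_2,\dots$ for the standard basis vectors, and fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. For real numbers $x_1,\dots,x_k$, consider the color
\[
\lim_{n_1\to\mathcal U}\cdots\lim_{n_k\to\mathcal U}\ \lim_{d\to\mathcal U}\psi_d(x_1\mathbf e_{n_1}+\dots+x_k\mathbf e_{n_k}).
\]
It is unchanged when an entry $x_j=0$ is deleted. It therefore defines a coloring $\psi_S$ of the free monoid $S$ on the symbols $[x]$, $x\neq0$.

For $a\geq0$, let $W_a\subseteq S^3$ be the set of products of letters having total weight $a$. No member of $W_1$ is monochromatic for $\psi_S$. Indeed, given $\prod_{j\leq k}\ell(p_j,v_j)\in W_1$, we can successively choose $n_1<\dots<n_k<d$ so that, for all three values of $i$, the point $\sum_j(p_j+t_iv_j)\mathbf e_{n_j}\in\R^d$ has the color of the $i$th entry. These points form a copy of $T$.

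We use standard facts about the Stone--\v Cech compactification $\beta S$, found in \cite{HS}. It is a semigroup in which all right multiplications, and left multiplications by elements of $S$, are continuous. It has a minimal idempotent $e$, and $e(\beta S)e$ is a group with identity $e$.

Take closures in $(\beta S)^3$. From $W_aW_b\subseteq W_{a+b}$ and the two continuity properties, we get $\overline{W_a}\,\overline{W_b}\subseteq\overline{W_{a+b}}$. Also $\overline{W_0}$ is the diagonal of $(\beta S)^3$. Let $\varphi:F\to e(\beta S)e$ be the homomorphism with $\varphi([x])=e[x]e$; this formula also holds for $x=0$. Applied entrywise, $\varphi$ sends diagonal elements into $\overline{W_0}$ and sends $\ell(p,v)$ into $\overline{W_{v^2}}$. Hence it sends every positive triple of weight $1$ into $\overline{W_1}$.

Extend $\psi_S$ continuously to $\beta S$. The monochromatic triples form an open subset of $(\beta S)^3$ which misses $W_1$, so it misses $\overline{W_1}$. We may take $\psi:=\psi_S\circ\varphi$.
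\end{proof}

\subsection{Absorbing commutators}

Let $A$ be the abelianization of $F$, written additively. We write $\tilde w$ for the image of $w\in F^3$ in $A^3$, and $\widetilde{\cP}$ for the image of $\cP$. The next lemma lifts positivity from $A^3$ to $F^3$ at arbitrarily small expense.

\begin{lemma}\label{lem:Absorb}
Let $w\in F^3$ and $\eta>0$. Suppose that $\tilde w+\tilde P_0\in\widetilde{\cP}$ for some $P_0\in\cP$ with $\wt(P_0)<\eta$. Then $wP\in\cP$ for some $P\in\cP$ with $\wt(P)<\eta$.
\end{lemma}

\begin{proof}
Call $\zeta\in F^3$ \emph{absorbable} if there are $P\in\cP$ of arbitrarily small weight with $\zeta P\in\cP$. The hypothesis gives $wP_0=P_1\zeta$, where $P_1\in\cP$ and each entry of $\zeta$ lies in the commutator subgroup of $F$. It suffices to show that every such $\zeta$ is absorbable.

\begin{claim}
Let $i\neq j$ and $y\in F$. There are $Y\in\cP$ of arbitrarily small weight with $Y_i=y$ and $Y_j=1$.
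\end{claim}

\begin{proof}[Proof of Claim]
For $a,b\in\R$, take the letter whose $i$th entry is $[a]$ and whose $j$th entry is $[b]$, and multiply it on the right by the diagonal element $[b]^{-1}$. The result $Y(a,b)\in\cP$ has $i$th entry $[a][b]^{-1}$, $j$th entry $1$, and weight $(a-b)^2/(t_i-t_j)^2$. If $a=a_0,\dots,a_m=b$ are equally spaced, then $Y(a_0,a_1)\cdots Y(a_{m-1},a_m)$ has the same $i$th and $j$th entries, and its weight is smaller by a factor $m$. Taking $b=0$ or $a=0$ proves the claim for $y=[x]$ and $y=[x]^{-1}$. The general case follows by multiplication.
\end{proof}

Call $\zeta$ \emph{simple} if one entry, say the $i$th, is a commutator $yzy^{-1}z^{-1}$, and the other two entries, say the $j$th and $k$th, are $1$. By the claim, choose $Y,Z\in\cP$ of small weight with $Y_i=y$, $Y_j=1$, $Z_i=z$, and $Z_k=1$. Checking the three entries gives $\zeta ZY=YZ$. So simple elements are absorbable.

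Every $\zeta$ under consideration is a product of simple elements, and we induct on the number of factors. Write $\zeta=\zeta'\zeta''$, with $\zeta'$ simple and $\zeta''$ absorbable. Choose $P''\in\cP$ of small weight with $P_2:=\zeta''P''\in\cP$. The conjugate $P_2^{-1}\zeta'P_2$ is simple, so $P_2^{-1}\zeta'P_2P'\in\cP$ for some $P'\in\cP$ of small weight. Then $\zeta P''P'=P_2(P_2^{-1}\zeta'P_2P')\in\cP$.
\end{proof}

\section{Lifting squared norms}\label{sec:Lift}

The homomorphism $m_2$ plays the role of the squared norm. In this section we choose a preimage under $m_2$ for each real number, in such a way that every triple of chosen preimages with nonnegative weight is nearly positive.

\begin{lemma}\label{lem:Lift}
For every $\eta>0$ there is a map $g:\R\to F$ such that
\begin{enumerate}
\item\label{item:Norm} $m_2(g(x))=x$ for all $x\in\R$;
\item\label{item:Nearly} if $\sum c_ix_i\geq0$ and $w=(g(x_1),g(x_2),g(x_3))$, then $\tilde w+\tilde P_0\in\widetilde{\cP}$ for some $P_0\in\cP$ with $\wt(P_0)<\eta$.
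\end{enumerate}
\end{lemma}

The proof is at the end of the section. We work in the abelian group $A$, where $[0]=0$. Implied constants depend only on $\lambda$.

\subsection{Costs}

For $\mathbf a\in A^3$ define the \emph{cost}
\[
\|\mathbf a\|:=\inf\{\wt(P)+\wt(P'):P,P'\in\cP,\ \mathbf a=\tilde P-\tilde P'\}\in[0,\infty].
\]
Cost is subadditive, is invariant under negation, and vanishes on diagonal elements. For $a\in A$, let $\|a\|$ be the largest of the costs of $(a,0,0)$, $(0,a,0)$, and $(0,0,a)$.

For $h>0$, the dilation $D_h:[x]\mapsto[hx]$ is an automorphism of $F$. It preserves $\cP$, and it multiplies $m_2$, weights, and costs by $h^2$.

\begin{lemma}\label{lem:Rectangle}
For $p,x,y\in\R$, the element
\[
\Delta(p;x,y):=[p+x+y]-[p+x]-[p+y]+[p]\in A
\]
has cost $O(|xy|)$.
\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. Let $\xi,\xi':\R\to\R$ be the affine functions with $\xi(t_i)=x$, $\xi(t_j)=0$, $\xi'(t_i)=y$, and $\xi'(t_k)=0$. The triple
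\[
\bigl(\Delta(p;\xi(t_l),\xi'(t_l))\bigr)_{l=1}^3
\]
has $i$th entry $\Delta(p;x,y)$ and other entries $0$. It is a signed sum of four letters, each of weight $O(x^2+y^2)$. Thus $\|\Delta(p;x,y)\|=O(x^2+y^2)$.

To finish, we may assume $|x|\geq|y|>0$. With $m:=\lceil|x|/|y|\rceil$, we have
\[
\Delta(p;x,y)=\sum_{l=0}^{m-1}\Delta(p+lx/m;x/m,y),
\]
which has cost $O(my^2)=O(|xy|)$.
\end{proof}

\subsection{Real multiples of a symbol}

For $0\leq b\leq1$ and $y\in\R$, put
\[
M_b(y):=\lfloor y\rfloor[b]+[\{y\}b]\in A,
\]
where $\{y\}$ is the fractional part of $y$. This element serves as ``$y$ copies of $[b]$.''

\begin{lemma}\label{lem:Multiples}
For all $b\in[0,1]$ and $y,y'\in\R$,
\begin{enumerate}
\item\label{item:Additive} $\|M_b(y+y')-M_b(y)-M_b(y')\|=O(1)$;
\item\label{item:Transport} $\|(M_b(t_1y),M_b(t_2y),M_b(t_3y))\|=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M_0=0$, and $M_b=D_bM_1$ for $b>0$. So we may assume $b=1$.

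To prove \ref{item:Additive}, let $\theta=\{y\}$ and $\theta'=\{y'\}$. The element in question is $\Delta(0;\theta,\theta')$ if $\theta+\theta'<1$, and is $\Delta(\theta+\theta'-1;1-\theta,1-\theta')$ otherwise. Lemma \ref{lem:Rectangle} applies in both cases.

To prove \ref{item:Transport}, let $J$ be a positive integer. For $s\in\R$ put
\[
S_J(s):=\sum_{j=0}^{J-1}\Bigl(\Bigl[\frac{j+s}J\Bigr]-\Bigl[\frac jJ\Bigr]\Bigr).
\]
Up to a diagonal element, $(S_J(t_iy))_{i=1}^3$ is a sum of $J$ letters of weight $(y/J)^2$. Its cost is therefore at most $y^2/J$.

We now compare $S_J(s)$ with $M_1(s)$. Write $s=m+\theta$ with $m=\lfloor s\rfloor$. Expanding $[\theta]$ as a telescoping sum, we get
\[
S_J(s)-S_J(m)-[\theta]=\sum_{j=0}^{J-1}\Delta\Bigl(\frac{j\theta}J;\frac\theta J,\frac{j+m-j\theta}J\Bigr),
\]
which has cost $O(1+|m|/J)$ by Lemma \ref{lem:Rectangle}. For every integer $l$ we also have
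\[
S_J(l+1)-S_J(l)-[1]=\Delta(0;1,l/J).
\]
Since $S_J(0)=0$, this implies $\|S_J(m)-m[1]\|=O(m^2/J)$. Thus $\|S_J(s)-M_1(s)\|=O(1+s^2/J)$. Taking $s=t_iy$ for $i=1,2,3$, we see that the cost in \ref{item:Transport} is $O(1+y^2/J)$. Let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Lift}]
We have $m_2(M_b(y))=b^2y-b^2(\{y\}-\{y\}^2)$. Since $\sum c_jt_j^2=\kappa$, it follows that
\[
m_2\Bigl(\sum_{j=1}^3M_{t_j}(c_jx/\kappa)\Bigr)=x-2\delta(x)^2
\]
for some $\delta(x)\in[0,1]$. Define $g_0:\R\to A$ by
\[
g_0(x):=[\delta(x)]+[-\delta(x)]+\sum_{j=1}^3M_{t_j}(c_jx/\kappa).
\]
Then $m_2(g_0(x))=x$. The correction $[\delta]+[-\delta]=\Delta(-\delta;\delta,\delta)$ has cost $O(1)$.

Suppose that $s:=\kappa^{-1}\sum c_ix_i\geq0$. For each $j$, the vector $(c_jx_i/\kappa-s1_{i=j})_{i=1}^3$ is orthogonal to $(c_1,c_2,c_3)$. It is therefore a linear combination of $(1,1,1)$ and $(t_1,t_2,t_3)$. In other words, there are $y_j,y_j'\in\R$ with
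\[
c_jx_i/\kappa=y_j+t_iy_j'+s1_{i=j}\qquad\text{for }i=1,2,3.
\]
By Lemma \ref{lem:Multiples} \ref{item:Additive}, the triple $(g_0(x_i))_{i=1}^3$ differs by an element of cost $O(1)$ from
\[
\sum_{j=1}^3\bigl(M_{t_j}(y_j)\bigr)_{i=1}^3+\sum_{j=1}^3\bigl(M_{t_j}(t_iy_j')\bigr)_{i=1}^3+\bigl(M_{t_i}(s)\bigr)_{i=1}^3.
\]
The first sum is diagonal. The second has cost $O(1)$, by Lemma \ref{lem:Multiples} \ref{item:Transport}. The last term is the image of $\ell(0,1)^{\lfloor s\rfloor}\ell(0,\{s\})$, which is positive because $s\geq0$. By the definition of cost, there is a $P_0\in\cP$ with
\[
(g_0(x_i))_{i=1}^3+\tilde P_0\in\widetilde{\cP}\qquad\text{and}\qquad\wt(P_0)\leq C,
\]
where $C$ depends only on $\lambda$.

Choose $h>0$ with $Ch^2<\eta$, and let $g(x)\in F$ be any lift of $D_h(g_0(x/h^2))\in A$. The scaling properties of $D_h$ give \ref{item:Norm} and \ref{item:Nearly}.
\end{proof}

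\section{Proof of Lemma \ref{lem:Transfer}}\label{sec:ProofTransfer}

Recall that $N(T)\leq r$ and that $n$ is fixed. We seek $r$-colorings $\chi_\omega$ of $\R$, for $\omega\in\{1,2,3\}^n$, such that no combinatorial line with $k$ active coordinates gives the same color to all three entries of a solution of $\sum c_ix_i=\kappa(1-k/n)$.

\begin{proof}[Proof of Lemma \ref{lem:Transfer}]
Each requirement involves only three values of the colorings. By compactness, it suffices to meet the requirements with $x_1,x_2,x_3$ restricted to a given nonempty finite set $X\subseteq\R$.

Let $\psi$ be the coloring of $F$ from Lemma \ref{lem:GroupColoring}. Let $g$ be given by Lemma \ref{lem:Lift} for $\eta:=(n3^n|X|^3)^{-1}$, and let $\mathcal W$ be the set of triples $(g(x_1),g(x_2),g(x_3))$ with $x_i\in X$ and $\sum c_ix_i\geq0$.

\begin{claim}
If $Z\subseteq F$ and $|Z|\leq3^n$, there is a $b\in\cP$ with $\wt(b)=1/n$ such that $z^{-1}wzb\in\cP$ for all $z\in Z$ and $w\in\mathcal W$.
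\end{claim}

\begin{proof}[Proof of Claim]
List the elements $z^{-1}wz$ as $u_1,\dots,u_m$, where $m\leq3^n|X|^3$. Put $b_0:=1$, and suppose $b_{l-1}\in\cP$ has been chosen. Conjugation does not affect images in $A^3$, so Lemma \ref{lem:Lift} gives a $P_0\in\cP$ with $\wt(P_0)<\eta$ and $\tilde u_l+\tilde P_0\in\widetilde{\cP}$. Then also $\tilde u_l+\tilde b_{l-1}+\tilde P_0\in\widetilde{\cP}$. Lemma \ref{lem:Absorb} provides a $P\in\cP$ with $\wt(P)<\eta$ and $u_lb_{l-1}P\in\cP$. Set $b_l:=b_{l-1}P$.

Since $\cP$ is a monoid, $u_lb_m\in\cP$ for every $l\leq m$. Also $\wt(b_m)\leq m\eta\leq1/n$. Take $b:=b_m\,\ell(0,v)$, where $v^2=1/n-\wt(b_m)$.
\end{proof}

We choose triples $b^j=(b^j_1,b^j_2,b^j_3)\in\cP$ successively for $j=1,\dots,n$, obtaining $b^j$ from the claim with
\[
Z=Z_j:=\bigl\{b^1_{i_1}\cdots b^{j-1}_{i_{j-1}}:i_1,\dots,i_{j-1}\in\{1,2,3\}\bigr\}.
\]
Here $Z_1=\{1\}$. For $\omega\in\{1,2,3\}^n$ and $x\in\R$, define
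\[
\chi_\omega(x):=\psi\bigl(g(x)\,b^1_{\omega_1}\cdots b^n_{\omega_n}\bigr).
\]

Let $(\omega^1,\omega^2,\omega^3)$ be a combinatorial line with $k$ active coordinates, the first of which is $j$. Let $x_1,x_2,x_3\in X$ satisfy \eqref{eq:LineEquation}. Then $w:=(g(x_1),g(x_2),g(x_3))$ belongs to $\mathcal W$, and $\wt(w)=1-k/n$ by Lemma \ref{lem:Lift} \ref{item:Norm}. The colors $\chi_{\omega^i}(x_i)$ are the $\psi$-colors of the three entries of
\[
w\,z\,b^j\,P.
\]
Here $z\in Z_j$ is the diagonal element contributed by the coordinates before $j$. The factor $P$ is contributed by the coordinates after $j$: each active coordinate $l$ gives $b^l$, and each inactive one gives a diagonal element. Thus $P\in\cP$ and $\wt(P)=(k-1)/n$. By the choice of $b^j$,
\[
w\,z\,b^j\,P=z\,(z^{-1}wzb^j)\,P\in\cP,
\]
and the weight of this triple is $(1-k/n)+1/n+(k-1)/n=1$. By Lemma \ref{lem:GroupColoring}, its entries do not all have the same color.
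\end{proof}

\end{document}
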